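\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Weighted tilings of tilted halved hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-halved hexagon is obtained by cutting a hexagon on the triangular lattice along a staircase with steps of width $k$, with dents allowed on the staircase. Lai proved a product formula for its number of lozenge tilings, and asked for a $q$-analogue and for a symmetric function that counts weighted tilings. We solve both problems, for all $k$ and all positions of the dents. The $q$-analogue is a special case of a product formula with three arbitrary sequences of parameters, valid for every staircase and also for elliptic weights. The symmetric functions reduce to Schur functions for $k=0$ and to symplectic characters for $k=1$. We also show that our condition on the strip weights is necessary for the symmetry.
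\end{abstract}

\maketitle

\section{Introduction}

MacMahon's theorem \cite{MacM} says that the plane partitions in an $a\times b\times c$ box, or equivalently the lozenge tilings of a hexagon, have volume generating function
\begin{equation}
\prod_{i=1}^a\prod_{j=1}^b\frac{1-q^{c+i+j-1}}{1-q^{i+j-1}}.
\label{eaa}
\end{equation}
Behind this product there is a symmetric function, the Schur function of a rectangle. The situation is similar for the dented semihexagon \cite{CLP}. Proctor's halved hexagon \cite{Pro} also has product formulas with a parameter $q$ (see \cite{LR}), and its symmetric functions are symplectic characters.

In \cite{Lai}, Lai placed these three regions in one family, the {\it $k$-halved hexagons}, and proved that their tilings are always counted by a product. The undented case is Proctor's formula for plane partitions whose row lengths form an arithmetic progression \cite[Exercise 7.101]{Sta}. Lai's paper ends with two problems. Open Problem 1 is to find a $q$-analogue of his theorem, at least when there are no dents. Open Question 2 is whether some symmetric function counts weighted tilings of $k$-halved hexagons.

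The obvious attempts fail. The volume generating function of a $2$-halved hexagon can be $1+q+2q^2+2q^3+q^4$, which is not even palindromic. Assigning independent variables to the lattice strips gives a flagged Schur function \cite{Wac}, which is not symmetric.

In this paper we solve both problems. For the first, we weight each lozenge by a Laurent polynomial in $q$ determined by its orientation and its distance from the staircase. For the second, we group the strips into blocks of $k+1$, and let the blocks differ only in their first elementary symmetric function.

Our general weights are Kenyon's isoradial weights \cite{Ken} and their elliptic extension due to Fock \cite{Fock} (see also \cite{BCdT}). Boutillier and de Tili\`ere \cite{BdT} obtained a product formula for the Aztec diamond with these weights. Other related work includes the elliptic MacMahon formula of Borodin, Gorin and Rains \cite{BGR}, and Kamioka's weighted product formula for bounded reverse plane partitions of arbitrary shape \cite{Kam}. What we add is a condition on the parameters at the corners of the staircase. It makes the generating function factor, and on a straight staircase of any step width it is compatible with uniform weights.

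\section{Statement of main results}

Draw the triangular lattice with one family of lines vertical. Label its vertical unit edges by the points $p=(u,v)\in\mathbb Z^2$, so that edge $p$ has midpoint $\big(\frac{\sqrt3}{2}(u+v),\frac12(v-u)\big)$. Let $p^-$ and $p^+$ be the unit triangles to the left and to the right of this edge. Every lozenge contains exactly one triangle $p^-$, and we then say that it is {\it at} $p$. The three lozenges at $p$ are
\begin{equation*}
\mathsf G:\ p^-\cup p^+,\qquad
\mathsf E:\ p^-\cup (u-1,v)^+,\qquad
\mathsf N:\ p^-\cup (u,v-1)^+.
\end{equation*}
Rows, columns and compass directions will always refer to the $(u,v)$-plane. The letters stand for a gap, an east step and a north step.

Let $x,t,h\geq0$ and $l\geq1$ be integers, and set $n=x+h$. A {\it staircase} is given by integers $0=c_0>c_1>\dots>c_{h+l-1}$. Its {\it corners} are the points $C_\alpha=(c_\alpha,\alpha)$. Choose a set
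\begin{equation*}
A=\{\alpha_0<\dots<\alpha_{l-1}\}\subseteq\{0,\dots,h+l-1\}.
\end{equation*}
The corners $C_\alpha$ with $\alpha\in A$ are the {\it sources}, and the other $h$ corners are the {\it dents}. The {\it sinks} are the points $T_j=(t-j,n+j)$, $0\leq j<l$.

Let $\Gamma$ be the set of points $(u,v)$ with $u\leq t$ and $v\leq n+l-1$ that lie weakly northeast of some corner and are not themselves corners. Let $W$ be the set of points of $\Gamma$ with $u+v\leq t+n$. A point of $\Gamma$ is {\it free} if neither its row nor its column contains a source.

The {\it staircase region} $R$ is the union of the triangles $p^-$ with $p\in W$, and of the triangles $p^+$ for which $p$ is in $W$ or is a source, but is not a sink. When $c_\alpha=-(k+1)\alpha$, we write $R=H_{x,t,h}(A)$. This is Lai's $k$-halved hexagon, drawn in a different position; his labels $a_1,\dots,a_l$ are our $\alpha_0+1,\dots,\alpha_{l-1}+1$. For $h=0$ there is only one choice of $A$, and we omit it.

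\begin{lem}
\label{paths}
$(${\rm a}$)$. The tilings of $R$ are in bijection with the families of $l$ vertex-disjoint paths of unit east and north steps from the sources to the sinks. An $\mathsf E$- or $\mathsf N$-lozenge at $p$ corresponds to an east or north step ending at $p$.

$(${\rm b}$)$. In every such family $C_{\alpha_i}$ is joined to $T_i$. At least one such family exists.
\end{lem}

In particular, all tilings of $R$ have the same number of lozenges of each type. For $h=0$, reading the heights of the east steps identifies the tilings with the plane partitions with parts at most $x$ and row lengths $t-i-c_i$, $0\leq i<l$. Every shape arises in this way.

Once the lozenges are weighted, the weight of a tiling is the product of the weights of its lozenges. The sum of the weights of all tilings is the {\it tiling generating function}.

Consider first $H_{x,t,h}(A)$ with $k\geq1$. The corners lie on the line where
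\begin{equation*}
d(p):=u+(k+1)v
\end{equation*}
vanishes, and $d$ is positive on $\Gamma$. Write $[m]_q=(q^m-q^{-m})/(q-q^{-1})$. Give the lozenges at a point with $d(p)=d$ the weights
\begin{equation}
\mathsf N:\ 1,\qquad
\mathsf G:\ \frac{[kd]_q}{[d]_q},\qquad
\mathsf E:\ \frac{[(k+1)d]_q}{[d]_q}.
\label{eba}
\end{equation}
These are sums of $1$, $k$ and $k+1$ powers of $q$. Hence at $q=1$ all tilings have the same weight. Denote the tiling generating function by $\M_q$. Our solution of Lai's first problem is the following.

\begin{theo}
\label{tq}
For every $k\geq1$ and every $k$-halved hexagon, we have
\begin{equation}
\M_q(H_{x,t,h}(A))=
\frac{\displaystyle\prod_{p\ \mathrm{free}}[k\,d(p)]_q\ \prod_{\alpha\in A}\ \prod_{m=1}^{t+n+k\alpha}[(k+1)m]_q}
{\displaystyle\prod_{p\in W}[d(p)]_q}.
\label{ebb}
\end{equation}
Equivalently, with $(m)_c!:=[c]_q[2c]_q\cdots[mc]_q$, it is equal to
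\begin{multline}
\frac{\prod_{p\in\Gamma}[k\,d(p)]_q}{\prod_{p\in W}[d(p)]_q}\
\prod_{i<j}[k(k+1)(\alpha_j-\alpha_i)]_q\\
\times\prod_{\alpha\in A}
\frac{(t+n+k\alpha)_{k+1}!}{(t+(k+1)\alpha)_{k}!\ (n+l-1-\alpha)_{k(k+1)}!}.
\label{ebc}
\end{multline}
The first fraction in \eqref{ebc} does not depend on the positions of the dents.
\end{theo}

\noindent\textsc{Remark 1.} Set $q=1$ in \eqref{ebc} and divide by the common weight of the tilings. This gives Lai's tiling number \cite[Theorem 1.1]{Lai} in the form
\begin{equation*}
\prod_{0\leq i<j<l}(\alpha_j-\alpha_i)\big(t-i+(k+1)(n+j)\big)
\prod_{\alpha\in A}\frac{(t+n+k\alpha)!}{(t+(k+1)\alpha)!\,(n+l-1-\alpha)!}.
\end{equation*}
For $k=1$ the only non-trivial weight in \eqref{eba} is $q^d+q^{-d}$, a weight of the kind used for halved hexagons in \cite{LR}.

For an example with $k=2$, take $l=2$, $x=1$ and $t=h=0$. There are three tilings. With $g_d=q^d+q^{-d}$ and $e_d=q^{2d}+1+q^{-2d}$, the theorem says that
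\begin{equation*}
g_1g_2e_4e_5+e_1g_2g_3e_5+e_1e_2g_3g_4=e_1e_2e_3g_4g_5 .
\end{equation*}

\medskip
Theorem \ref{tq} is a special case of a result about arbitrary staircases. Let $[\,\cdot\,]$ and $\phi$ be non-zero entire functions, the first of them odd, and put
\begin{equation*}
\br{a}{b}_\lambda:=[a-b]\,\phi(\lambda+a+b).
\end{equation*}
We call this pair of functions {\it admissible} if, identically,
\begin{equation}
\br{a}{b}_\lambda\br{c}{e}_\lambda=\br{a}{e}_\lambda\br{c}{b}_\lambda+\br{b}{e}_\lambda\br{a}{c}_\lambda .
\label{ebd}
\end{equation}
This holds if $\phi=1$ and $[a]=a$ or $[a]=[a]_q$, because then $\br{a}{b}_\lambda$ is a $2\times2$ determinant and \eqref{ebd} is the Pl\"ucker relation. It also holds if both functions are the odd Jacobi theta function. In that case, after shifting $a,b,c,e$ by $\lambda/2$, it is Weierstrass's three-term identity \cite[Chapter XX]{WW}.

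Let $(y_v)$, $(z_u)$ and $(w_s)$ be sequences of complex numbers. Define $\eta$ on $\mathbb Z^2$ by choosing $\eta(0,0)$ arbitrarily and imposing the compatible conditions
\begin{equation}
\eta(u,v)-w_{u+v}=\eta(u-1,v)-z_u=\eta(u,v-1)-y_v .
\label{ebe}
\end{equation}
Let $\lambda$ be the common value in \eqref{ebe}, and give the lozenges at $(u,v)$ the weights
\begin{equation}
\mathsf N:\ \br{z_u}{w_{u+v}}_\lambda,\qquad
\mathsf G:\ \br{y_v}{z_u}_\lambda,\qquad
\mathsf E:\ \br{y_v}{w_{u+v}}_\lambda .
\label{ebf}
\end{equation}
Denote the tiling generating function by $\M$.

\begin{theo}
\label{tgen}
Let $R$ be any staircase region, and let the pair $[\,\cdot\,],\phi$ be admissible. Assume that
\begin{equation}
z_{c_\alpha}=y_\alpha\qquad\text{for all }\alpha\in A,
\label{ebg}
\end{equation}
and that the denominator in \eqref{ebi} is non-zero. Then
\begin{equation}
\M(R)=\Theta\prod_{(u,v)\ \mathrm{free}}[y_v-z_u]\ \prod_{\alpha\in A}\ \prod_{s=c_\alpha+\alpha+1}^{t+n}[y_\alpha-w_s],
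\label{ebh}
\end{equation}
where
\begin{multline}
\Theta=\phi\Big(\eta(T_0)+\sum_{\alpha\in A}y_\alpha-\sum_{r=1}^{l-1}y_{n+r}\Big)
\prod_{r=0}^{l-2}\phi\big(\eta(T_r)+z_{t-r}\big)\\
\times\frac{\prod_{(u,v)\in W}\phi\big(\eta(u-1,v)+y_v\big)}{\prod_{\alpha\in A}\phi\big(\eta(C_\alpha)+y_\alpha\big)}.
\label{ebi}
\end{multline}
In particular, $\Theta=1$ if $\phi=1$.
\end{theo}

\noindent\textsc{Remark 2.} This also covers the case $k=0$, left out of Theorem \ref{tq}. Take $[a]=a$, $\phi=1$, $y_v=q^v$, $z_u=q^{-u}$ and $w_s=0$. After division by $q^v$, the weights of $\mathsf N$, $\mathsf G$ and $\mathsf E$ are $q^{-s}$, $1-q^{-s}$ and $1$, where $s=u+v$. The number of $\mathsf G$-lozenges with a given $s$ is the same in all tilings. So this is the volume weight up to a constant, and we recover \eqref{eaa} and its version for dented semihexagons.

\medskip
We turn to Lai's second problem, with any $k\geq0$. Give each $\mathsf N$-lozenge in column $u$ the weight $\xi_u$, and all other lozenges weight $1$. Denote the tiling generating function of $H_{x,t,h}(A)$ for these {\it strip weights} by $\M_\xi$. For $1\leq i\leq h+l-1$, the {\it $i$th block} consists of the $k+1$ weights $\xi_u$ with $c_i\leq u<c_{i-1}$. Set
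\begin{equation*}
F(\zeta)=\prod_{u=0}^t(1-\xi_u\zeta),\qquad
Q_i(\zeta)=\prod_{c_i\leq u<c_{i-1}}(1-\xi_u\zeta).
\end{equation*}
We call the blocks {\it matched} if each of the elementary symmetric functions of degrees $2,\dots,k+1$ takes the same value on all of them. This means that
\begin{equation}
Q_i(\zeta)=Q(\zeta)-\tau_i\zeta,
\label{ebj}
\end{equation}
where $Q(\zeta)=1+\varepsilon_2\zeta^2+\dots+\varepsilon_{k+1}\zeta^{k+1}$ does not depend on $i$, and $\tau_i$ is the sum of the $i$th block.

The uniform weights are matched. There are also matched positive weights for which the $\tau_i$ vary independently: start with identical blocks of distinct positive numbers, and perturb the $\tau_i$ in \eqref{ebj}.

For a power series $K(\zeta)$ with constant term $1$, define monic polynomials $P_r$ of degree $r$ by
\begin{equation*}
\sum_{r\geq0}P_r(\sigma)\zeta^r=\frac{K(\zeta)}{Q(\zeta)-\sigma\zeta}.
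\end{equation*}
For a partition $\mu$ with at most $l$ parts, define the symmetric polynomial
\begin{equation}
\chi^K_\mu(\sigma_1,\dots,\sigma_l)=
\frac{\det\big(P_{\mu_i+l-i}(\sigma_j)\big)_{1\leq i,j\leq l}}{\prod_{i<j}(\sigma_i-\sigma_j)}.
\label{ebk}
\end{equation}
Quotients of this form are generalized Schur polynomials in the sense of \cite{Mac,SV}. If $P_r(\sigma)$ is replaced in \eqref{ebk} by $(\sigma|\tau)^r:=(\sigma-\tau_0)\cdots(\sigma-\tau_{r-1})$, the result is the factorial Schur function $s_\mu(\sigma|\tau)$. Let $\nu(A)$ be the partition with parts $\alpha_i-i$.

\begin{theo}
\label{tsym}
Suppose that the blocks are matched. Let $\tau_0$ be arbitrary, and put $K=(Q-\tau_0\zeta)/F$.

$(${\rm a}$)$. For the $k$-halved hexagon without dents,
\begin{equation}
\M_\xi(H_{x,t,0})=\chi^K_{(x^l)}(\tau_0,\tau_1,\dots,\tau_{l-1}).
\label{ebl}
\end{equation}

$(${\rm b}$)$. The dented $k$-halved hexagons give the expansion
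\begin{equation}
\chi^K_{(h^l)}(\sigma_1,\dots,\sigma_l)=\sum_{A}\M_\xi(H_{0,t,h}(A))\,s_{\nu(A)}(\sigma|\tau),
\label{ebm}
\end{equation}
where $A$ runs over the $l$-element subsets of $\{0,\dots,h+l-1\}$.
\end{theo}

Part (b) accounts for every $k$-halved hexagon, since $H_{x,t,h}(A)$ and $H_{0,t,x+h}(A)$ have the same sources and sinks.

\medskip
\noindent\textsc{Remark 3.} By \eqref{ebl}, $\M_\xi(H_{x,t,0})$ is always a symmetric polynomial in $\tau_1,\dots,\tau_{l-1}$. Suppose that $t\geq k$ and that $\xi_0,\dots,\xi_k$ form one more matched block, with sum $\tau_0$. Then $K=\prod_{u=k+1}^t(1-\xi_u\zeta)^{-1}$, and the symmetry extends to all of $\tau_0,\dots,\tau_{l-1}$.

Let $t=k$, so that $K=1$. For $k=0$ we have $P_r(\sigma)=\sigma^r$, and $\chi^1_\mu$ is the Schur function. For $k=1$ and $Q=1+\zeta^2$ the blocks have the form $\{\xi,\xi^{-1}\}$, and $P_r(\xi+\xi^{-1})=(\xi^{r+1}-\xi^{-r-1})/(\xi-\xi^{-1})$. Then \eqref{ebk} is Weyl's formula for the characters of $\mathrm{Sp}_{2l}$. For $k=1$ and larger $t$ one obtains intermediate symplectic characters (see \cite{Oka}).

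\medskip
The matching condition cannot be weakened.

\begin{theo}
\label{tconv}
Let $k\geq1$ and $l\geq3$, and let the strip weights be positive. Suppose that for $x=1,\dots,k$ the value of $\M_\xi(H_{x,t,0})$ is unchanged by all permutations of the $l-1$ blocks. Then the blocks are matched.
\end{theo}

\section{Two known results}

We use two classical facts about determinants. The first converts path families into a determinant.

\begin{theo}\cite{Lind,GV}
\label{lgv}
Let $S_0,\dots,S_{l-1}$ and $T_0,\dots,T_{l-1}$ be vertices of a finite acyclic directed graph with weighted edges. Suppose that every family of $l$ vertex-disjoint paths from the $S$'s to the $T$'s joins $S_i$ to $T_i$ for all $i$. Then the total weight of these families is the determinant whose $(i,j)$-entry is the total weight of the paths from $S_i$ to $T_j$.
\end{theo}

The second is Dodgson condensation, whose graphical form \cite{Kuo} is the tool used in \cite{Lai}.

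\begin{theo}\cite[Section 2.3]{Kra}
\label{cond}
Let $B$ be an $m\times m$ matrix, $m\geq2$, and let $B_I^J$ be obtained from it by deleting the rows $I$ and the columns $J$. Then
\begin{equation*}
\det B\,\det B_{1,m}^{1,m}=\det B_m^m\,\det B_1^1-\det B_m^1\,\det B_1^m .
\end{equation*}
\end{theo}

\section{A single path}

After clearing the denominator of $\Theta$, both sides of \eqref{ebh} are entire functions of the parameters. We may therefore assume that the parameters are generic subject to \eqref{ebg}. Then the $\mathsf G$-weight in \eqref{ebf} is non-zero at every point that is not a source.

Give an east or north step ending at such a point $p$ the weight of the $\mathsf E$- or $\mathsf N$-lozenge at $p$, divided by the weight of the $\mathsf G$-lozenge at $p$. Let $L_\alpha(p)$ be the total weight of the paths from $C_\alpha$ to $p$. Condition \eqref{ebg} turns this sum into a single discrete exponential, of the kind used in \cite{Ken,Fock}.

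\begin{prop}
\label{single}
Let $\alpha\in A$ and $X=y_\alpha=z_{c_\alpha}$. For $u\geq c_\alpha$ and $v\geq\alpha$,
\begin{equation}
L_\alpha(u,v)=\frac{\phi(X+\eta(u,v))}{\phi(X+\eta(C_\alpha))}\cdot
\frac{\prod_{s=c_\alpha+\alpha+1}^{u+v}[X-w_s]}
{\prod_{i=c_\alpha+1}^{u}[X-z_i]\ \prod_{j=\alpha+1}^{v}[y_j-X]} .
\label{eda}
\end{equation}
\end{prop}

\begin{proof}
Let $\Lambda(u,v)$ be the right hand side of \eqref{eda} on the quadrant $u\geq c_\alpha$, $v\geq\alpha$, and $0$ elsewhere. Both $L_\alpha$ and $\Lambda$ equal $1$ at $C_\alpha$.

Let $(u,v)$ be another point of the quadrant. Write $y=y_v$, $z=z_u$ and $w=w_{u+v}$, and take all brackets with the value $\lambda$ of \eqref{ebe}. Thus $\eta$ takes the values $\lambda+w$, $\lambda+z$ and $\lambda+y$ at $(u,v)$, $(u-1,v)$ and $(u,v-1)$. It follows that
\begin{equation}
\Lambda(u-1,v)=\frac{\br{X}{z}}{\br{X}{w}}\,\Lambda(u,v),\qquad
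\Lambda(u,v-1)=\frac{\br{y}{X}}{\br{X}{w}}\,\Lambda(u,v).
\label{edb}
\end{equation}
These equalities hold also on the boundary of the quadrant. If $u=c_\alpha$, then $z=X$ and both sides of the first vanish. If $v=\alpha$, then $y=X$ and both sides of the second vanish.

By \eqref{edb}, and \eqref{ebd} with $(a,b,c,e)=(y,z,X,w)$, we get
\begin{equation*}
\Lambda(u,v)=\frac{\br{y}{w}}{\br{y}{z}}\,\Lambda(u-1,v)+\frac{\br{z}{w}}{\br{y}{z}}\,\Lambda(u,v-1).
\end{equation*}
Sorting paths by their last step gives the same recurrence for $L_\alpha$. The statement follows by induction on $u+v$.
\end{proof}

\section{A determinant evaluation}

Let $X_i$, $Y_r$, $Z_r$ and $\eta_0$ be independent variables, and define
\begin{equation}
\eta_{r+1}=\eta_r+Z_r-Y_{r+1}.
\label{eea}
\end{equation}
For $0\leq a\leq b$ and a set $I$ of $b-a+1$ indices, let
\begin{equation*}
D(I;a,b)=\det\Big(\phi(X_i+\eta_j)\prod_{a\leq r<j}[X_i-Z_r]\prod_{j<r\leq b}[Y_r-X_i]\Big)_{i\in I,\ a\leq j\leq b}.
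\end{equation*}
Evaluations of this type are known; see \cite[Section 2.2]{Kra} for polynomial versions and \cite{RS} for elliptic ones. We give a proof that uses only \eqref{ebd}.

\begin{prop}
\label{det}
We have
\begin{multline}
D(I;a,b)=\prod_{\substack{i,i'\in I\\ i<i'}}[X_{i'}-X_i]\ \prod_{a\leq r<r'\leq b}[Y_{r'}-Z_r]\ \prod_{a\leq r<b}\phi(\eta_r+Z_r)\\
\times\phi\Big(\eta_a+\sum_{i\in I}X_i-\sum_{a<r\leq b}Y_r\Big).
\label{eeb}
\end{multline}
\end{prop}

\begin{proof}
We use induction on $|I|$. The case $|I|=1$ is immediate. Otherwise, let $i$ and $i'$ be the smallest and largest elements of $I$, and write $X=X_i$, $X'=X_{i'}$, $Y=Y_b$ and $Z=Z_a$. Since the bracket is antisymmetric, \eqref{ebd} gives
\begin{equation}
\br{Y}{Z}_\lambda\br{X'}{X}_\lambda=\br{Y}{X}_\lambda\br{X'}{Z}_\lambda-\br{X}{Z}_\lambda\br{Y}{X'}_\lambda .
\label{eec}
\end{equation}
The case $|I|=2$ is \eqref{eec} with $\lambda=\eta_a-Y$.

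Let $|I|\geq3$ and $J=I\setminus\{i,i'\}$, and apply Theorem \ref{cond}. When the last column is deleted, the entries in row $m$ share the factor $[Y-X_m]$. When the first column is deleted, they share the factor $[X_m-Z]$. Taking out these factors leaves determinants of the same type. After cancelling $\prod_{m\in J}[X_m-Z][Y-X_m]$, we obtain
\begin{align}
&D(I;a,b)\,D(J;a+1,b-1)\nonumber\\
&\quad=[Y-X][X'-Z]\,D(J\cup\{i\};a,b-1)\,D(J\cup\{i'\};a+1,b)\nonumber\\
&\qquad-[X-Z][Y-X']\,D(J\cup\{i\};a+1,b)\,D(J\cup\{i'\};a,b-1).
\label{eed}
\end{align}
The induction hypothesis evaluates the five smaller determinants, and shows that $D(J;a+1,b-1)$ is not identically zero. It therefore suffices to check that the right hand side of \eqref{eeb} satisfies \eqref{eed}. This is done in Section 7.
\end{proof}

\section{Proofs of Theorems \ref{tq} and \ref{tgen}}

\noindent{\it Proof of Theorem \ref{tgen}.} Every tiling has exactly one lozenge at each point of $W$. By \eqref{ebe}, the $\mathsf G$-weight at $(u,v)$ is $[y_v-z_u]\,\phi(\eta(u-1,v)+y_v)$. Lemma \ref{paths} and Theorem \ref{lgv} thus give
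\begin{equation}
\M(R)=\det\big(L_{\alpha_i}(T_j)\big)_{0\leq i,j<l}\prod_{(u,v)\in W}[y_v-z_u]\,\phi(\eta(u-1,v)+y_v).
\label{efa}
\end{equation}

Put $X_i=y_{\alpha_i}$, $Y_r=y_{n+r}$, $Z_r=z_{t-r}$ and $\eta_r=\eta(T_r)$. Then \eqref{eea} is the second equality of \eqref{ebe} at the point $(t-r,n+r+1)$. For $\alpha\in A$, define
\begin{equation*}
\rho_\alpha=\prod_{u=c_\alpha+1}^{t}[y_\alpha-z_u]\prod_{v=\alpha+1}^{n+l-1}[y_v-z_{c_\alpha}],\qquad
\omega_\alpha=\prod_{s=c_\alpha+\alpha+1}^{t+n}[y_\alpha-w_s].
\end{equation*}
We claim that
\begin{equation}
L_{\alpha_i}(T_j)=\frac{\omega_{\alpha_i}\,\phi(X_i+\eta_j)}{\rho_{\alpha_i}\,\phi(X_i+\eta(C_{\alpha_i}))}
\prod_{0\leq r<j}[X_i-Z_r]\prod_{j<r<l}[Y_r-X_i].
\label{efb}
\end{equation}
If $T_j$ is weakly northeast of $C_{\alpha_i}$, this is Proposition \ref{single}. If not, the left hand side is zero, and either $t-j<c_{\alpha_i}$ or $n+j<\alpha_i$. In the first case the factor $[X_i-Z_r]$ with $r=t-c_{\alpha_i}$ vanishes. In the second, the factor $[Y_r-X_i]$ with $r=\alpha_i-n$ vanishes. This proves the claim.

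By \eqref{efb}, Proposition \ref{det} evaluates the determinant in \eqref{efa}. The values of $\phi$ that occur multiply to $\Theta$. The points of $\Gamma\setminus W$ are the points $(t-r,n+r')$ with $0\leq r<r'<l$. Hence the factors $[Y_{r'}-Z_r]$ extend the product of the $[y_v-z_u]$ from $W$ to $\Gamma$. We obtain
\begin{equation}
\M(R)=\Theta\prod_{(u,v)\in\Gamma}[y_v-z_u]\ \prod_{i<j}[y_{\alpha_j}-y_{\alpha_i}]\ \prod_{\alpha\in A}\frac{\omega_\alpha}{\rho_\alpha}.
\label{efc}
\end{equation}

Now $\rho_\alpha$ is the product of $[y_v-z_u]$ over the points of $\Gamma$ in the row or the column of $C_\alpha$. So each point that is not free occurs once in $\prod_\alpha\rho_\alpha$, except for the points $(c_{\alpha_i},\alpha_j)$ with $i<j$, which occur twice. By \eqref{ebg}, the factor at such a point is $[y_{\alpha_j}-y_{\alpha_i}]$. Therefore \eqref{efc} simplifies to \eqref{ebh}. \hfill$\square$

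\medskip
\noindent{\it Proof of Theorem \ref{tq}.} Both sides are rational in $q$, so we may take $q>1$. Apply Theorem \ref{tgen} with $[a]=[a]_q$, $\phi=1$ and
\begin{equation*}
y_v=k(k+1)v,\qquad z_u=-ku,\qquad w_s=-(k+1)s .
\end{equation*}
With $d=d(u,v)$ we have
\begin{equation*}
z_u-w_{u+v}=d,\qquad y_v-z_u=kd,\qquad y_v-w_{u+v}=(k+1)d .
\end{equation*}
Condition \eqref{ebg} holds because $d$ vanishes at the corners. The weights \eqref{ebf} are $[d]_q$ times the weights \eqref{eba}, so $\M=\M_q\prod_{p\in W}[d(p)]_q$.

Next, $y_\alpha-w_s=(k+1)(s+k\alpha)$ and $c_\alpha+\alpha=-k\alpha$. Hence $\omega_\alpha=(t+n+k\alpha)_{k+1}!$, and \eqref{ebh} becomes \eqref{ebb}. Finally,
\begin{equation*}
\rho_\alpha=(t+(k+1)\alpha)_k!\ (n+l-1-\alpha)_{k(k+1)}!,
\end{equation*}
so \eqref{efc} becomes \eqref{ebc}. \hfill$\square$

\section{Verifying that the product \eqref{eeb} satisfies recurrence \eqref{eed}}

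We keep the notation of the proof of Proposition \ref{det}, so that $b\geq a+2$. Substitute the right hand side of \eqref{eeb} for the six determinants in \eqref{eed}, and compare the three resulting terms.

The first product in \eqref{eeb} contributes equally to the two terms on the right. On the left it contributes the same quantity times $[X'-X]$, because $\{i,i'\}$ is the only pair in $I$ contained in neither $J\cup\{i\}$ nor $J\cup\{i'\}$. In the same way, the second product contributes equally to all three terms, apart from an extra factor $[Y-Z]$ on the left. The third product contributes equally to all three terms.

It remains to consider the last factor of \eqref{eeb}. Put
\begin{equation*}
\lambda=\eta_a+\sum_{m\in J}X_m-\sum_{a<r\leq b}Y_r .
\end{equation*}
Since $\eta_{a+1}=\eta_a+Z-Y_{a+1}$, the arguments of $\phi$ for the six determinants, in their order of appearance in \eqref{eed}, are
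\begin{gather*}
\lambda+X+X',\quad \lambda+Y+Z,\qquad
\lambda+Y+X,\quad \lambda+X'+Z,\\
\lambda+X+Z,\quad \lambda+Y+X'.
\end{gather*}
After the common factors are removed, the equality to be checked is therefore \eqref{eec}. This completes the proof of Proposition \ref{det}.

\section{Proofs of Theorems \ref{tsym} and \ref{tconv}}

Both proofs start from a flagged Jacobi--Trudi formula (compare \cite{Wac}), valid for arbitrary strip weights. Define
\begin{equation*}
f_\alpha(\zeta)=\sum_{r\geq0}f_{\alpha,r}\,\zeta^r=\frac{\zeta^\alpha}{F\,Q_1\cdots Q_\alpha}.
\end{equation*}

\begin{prop}
\label{jt}
We have $\M_\xi(H_{x,t,h}(A))=\det\big(f_{\alpha_i,\,n+j}\big)_{0\leq i,j<l}$.
\end{prop}

\begin{proof}
Extend the path ending at $T_j$ by $j$ east steps, to the point $(t,n+j)$. This preserves weights and disjointness.

Every disjoint family from the sources to these new endpoints arises in this way. Indeed, by planarity the path from $C_{\alpha_j}$ ends at $(t,n+j)$. Suppose that it contains the segment from $T_j$ to $(t,n+j)$, which is trivially true for $j=0$. Then the next path can enter row $n+j+1$ only in a column $u\leq t-j-1$. The same bound holds if it starts in that row, because $c_{\alpha_{j+1}}\leq-j-1$. So it contains the segment from $T_{j+1}$ to $(t,n+j+1)$.

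A path from $C_\alpha$ to $(t,r)$ is determined by how its $r-\alpha$ north steps are distributed among the columns $c_\alpha,\dots,t$. The total weight of these paths is thus $f_{\alpha,r}$. Now apply Theorem \ref{lgv}.
\end{proof}

\noindent{\it Proof of Theorem \ref{tsym}.} Put $Q_0=Q-\tau_0\zeta$, so that $f_\alpha=K\zeta^\alpha/(Q_0\cdots Q_\alpha)$. By \eqref{ebj},
\begin{equation*}
\frac{1}{Q-\sigma\zeta}=\frac1{Q_\alpha}+\frac{(\sigma-\tau_\alpha)\zeta}{Q_\alpha}\cdot\frac{1}{Q-\sigma\zeta}.
\end{equation*}
Let $m=h+l$. Using this identity for $\alpha=0,\dots,m-1$ in turn, and multiplying by $K$, we get
\begin{equation}
\sum_{r\geq0}P_r(\sigma)\zeta^r=\sum_{\alpha=0}^{m-1}(\sigma|\tau)^\alpha f_\alpha(\zeta)
+\frac{(\sigma|\tau)^m\,\zeta^m\,K}{Q_0\cdots Q_{m-1}\,(Q-\sigma\zeta)}.
\label{eha}
\end{equation}

(a). Here $m=l$. For $\sigma=\tau_i$ with $0\leq i<l$, the last term of \eqref{eha} vanishes. Thus the matrix $\big(P_{x+j}(\tau_i)\big)$ is the product of the matrices $\big((\tau_i|\tau)^\alpha\big)$ and $\big(f_{\alpha,x+j}\big)$, where $0\leq i,\alpha,j<l$. The first factor is triangular, with determinant $\prod_{\alpha<i}(\tau_i-\tau_\alpha)$. For distinct $\tau_i$ we conclude that
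\begin{equation*}
\det\big(f_{\alpha,x+j}\big)=\frac{\det\big(P_{x+j}(\tau_i)\big)}{\prod_{\alpha<i}(\tau_i-\tau_\alpha)}=\chi^K_{(x^l)}(\tau_0,\dots,\tau_{l-1}).
\end{equation*}
For fixed $K$ and $Q$ the two outer expressions are polynomials in the $\tau_i$, so they agree in general. Proposition \ref{jt} now gives \eqref{ebl}.

(b). The last term of \eqref{eha} is divisible by $\zeta^{h+l}$. Hence
\begin{equation*}
P_{h+j}(\sigma)=\sum_{\alpha=0}^{h+l-1}(\sigma|\tau)^\alpha f_{\alpha,h+j},\qquad 0\leq j<l.
\end{equation*}
Expand $\det\big(P_{h+j}(\sigma_i)\big)$ by the Cauchy--Binet formula, and divide by $\prod_{i<i'}(\sigma_{i'}-\sigma_i)$. The term indexed by $A$ is $s_{\nu(A)}(\sigma|\tau)\det(f_{\alpha_i,h+j})$. By Proposition \ref{jt}, this proves \eqref{ebm}. \hfill$\square$

\medskip
\noindent{\it Proof of Theorem \ref{tconv}.} Suppose that two of the blocks are not matched. The hypothesis is preserved when the blocks are reordered, so we may assume that they are blocks $l-2$ and $l-1$. Then
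\begin{equation*}
Q_{l-1}-Q_{l-2}=\beta\zeta+\gamma\zeta^{x+1}+(\text{higher terms})
\end{equation*}
for some $\gamma\neq0$ and some $x$ with $1\leq x\leq k$.

Exchanging the two blocks changes $f_{l-2}$ into a series $\tilde f_{l-2}$, and leaves the other $f_\alpha$ unchanged. We have
\begin{equation*}
f_{l-2}-\tilde f_{l-2}=\frac{\zeta^{l-2}(Q_{l-1}-Q_{l-2})}{F\,Q_1\cdots Q_{l-1}}
=\beta f_{l-1}+\gamma\zeta^{x+l-1}+(\text{higher terms}).
\end{equation*}
Apply Proposition \ref{jt} to $H_{x,t,0}$ before and after the exchange, and subtract. The term $\beta f_{l-1}$ contributes nothing, as it is a multiple of another row. What remains is a determinant whose row $l-2$ is $(0,\dots,0,\gamma)$.

Expanding along this row, and using Proposition \ref{jt} with $l-1$ paths, we find that the difference is
\begin{equation*}
\pm\gamma\,\M_\xi\big(H_{x-1,t,1}(\{0,\dots,l-3,l-1\})\big).
\end{equation*}
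This is non-zero by Lemma \ref{paths}(b) and the positivity of the weights, contrary to the hypothesis. \hfill$\square$

\section{Proof of Lemma \ref{paths}}

Since $c_j\leq-j$, the sink $T_j$ is weakly northeast of $C_j$. Corners satisfy $u+v\leq0$, so a sink can be a corner only if $t=n=0$, and then there are no dents. Thus every sink is in $W$ or is a source.

(a). Given a tiling, draw the step ending at $p$ for each $\mathsf E$- or $\mathsf N$-lozenge at $p$. A point of $W$ that is not a sink has both of its triangles in $R$. It either carries a $\mathsf G$-lozenge, or has exactly one incoming and one outgoing step. A sink in $W$ has only an incoming step, and a source that is not a sink has only an outgoing step. The steps therefore form disjoint paths from the sources to the sinks. A point that is both a source and a sink counts as a path of length zero.

Conversely, no corner is weakly northeast of another, so a path from a source to a sink lies in $W$ after its first point. Given a disjoint family, place $\mathsf E$- and $\mathsf N$-lozenges along its steps and $\mathsf G$-lozenges at the unused points of $W$. This covers each triangle of $R$ exactly once, and inverts the construction above.

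(b). Both the sources and the sinks move strictly northwest as their index increases. If $i<i'$ and $j>j'$, a path from $C_{\alpha_i}$ to $T_j$ must therefore meet a path from $C_{\alpha_{i'}}$ to $T_{j'}$. This proves the first assertion.

For the second, note that $i\leq\alpha_i\leq h+i\leq n+i$ and $c_{\alpha_i}\leq-i\leq t-i$. Let the $i$th path go north from $C_{\alpha_i}$ to row $n+i$, and then east to $T_i$. These paths are disjoint. \hfill$\square$

\section{Concluding remarks}

Theorem \ref{tgen} offers an explanation for the product formulas of Proctor and Lai. Every staircase has a product formula for suitable weights. When the sources are collinear, the three parameter sequences can be taken to be linear, and the three weights at a point become fixed multiples of its distance from the line of sources. All tilings then have the same weight.

This argument does not need $k$ to be an integer. For rational $k>0$, take $c_\alpha=-\lfloor(k+1)\alpha\rfloor$, and allow only sources with $k\alpha\in\mathbb Z$. Theorem \ref{tq} and its proof remain valid, although the weights are no longer Laurent polynomials.

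Our two solutions use different weights. For $k=0$ and $k=1$, principal specialization of the symmetric function also produces a product formula in $q$. We do not know whether $\chi^K_{(x^l)}$ has a specialization of this kind for $k\geq2$.

\end{document}
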